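# THE PHASE TIME FOR OPAQUE BARRIERS OF ARBITRARY SHAPE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the peak of a wave packet with energy cutoff $E_M$ leaves an opaque barrier $V(x)\ge E_M$ of width $L$. The exit density has a single global maximum in time. It occurs at the least-squares slope of the transmission phase against the energy, with an error that vanishes in the opaque limit, uniformly in the barrier shape. For a rectangular barrier of height $E_M$ and a sharp cutoff, the limiting transit velocity is $4.60459\,\sqrt{E_M/2m}$. Its coefficient, given exactly by $\zeta(3)$, $\zeta(5)$ and $\zeta(7)$, corrects the published value $9/2$ for both Schrödinger and Dirac particles. We prove that this barrier is asymptotically the slowest of its width, and we give a necessary and sufficient condition for the phase time to be proportional to $L$.

## I. INTRODUCTION

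The motion of a wave packet through a forbidden region has been debated since the work of MacColl [1] and Hartman [2], who found that the delay of the transmitted peak saturates as the barrier is widened. The competing definitions of a tunneling time are reviewed by Hauge and Støvneng [3], by Olkhovsky, Recami and Jakiel [4], and by Winful [5]. The limits of the stationary phase method are discussed by Bernardini [6], and times defined as spectral averages are studied in [7]. Our subject is the instant at which the transmitted density at the exit is largest.

The closest earlier work is that of De Leo and Leonardi [8]. They considered a rectangular barrier and a spectrum truncated at $E_M$, and obtained an approximate closed formula for this instant. When $E_M$ equals the barrier height, their formula gives a time proportional to the width, with transit velocity $\frac92\sqrt{E_M/2m}$. The same coefficient was later obtained for the Dirac equation [9,10]. These derivations contain no error estimate, and the numerical data in [8,9] remain about 2% away from the prediction at the largest widths. In this paper we remove the discrepancy and solve the problem for barriers of any shape.

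We use units with $\hbar=2m=k_M=E_M=1$, so velocities are measured in units of $\sqrt{E_M/2m}$. The potential is bounded, vanishes outside $[0,L]$, and satisfies $W(x)=V(x)-1\ge0$ on $[0,L]$. Writing the transmission amplitude as $T=|T|e^{i\varphi-ikL}$, with $\varphi$ continuous, the transmitted packet is

$$
\Phi_T(x,t)=\int_0^1 dk\,g(k)\,|T(k)|\,e^{i[\varphi+k(x-L)-Et]},\qquad E=k^2 . \tag{1}
$$

In terms of the distance $\epsilon=1-E$ from the cutoff, we assume that, up to normalization,

$$
g=\epsilon^{\nu}h(\epsilon),\qquad \nu\ge0,\qquad h\ge0,\qquad |h(\epsilon)-1|\le K\epsilon . \tag{2}
$$

The truncated Gaussian of [8] has $\nu=0$. Since $g\ge0$, the incident density at $x=0$ is largest at $t=0$. The phase time $t_*$ is the position of the global maximum of $|\Phi_T(L,t)|^2$.

Let $\lambda_1<\lambda_2<\dots$ be the eigenvalues of $H=-d^2/dx^2+W$ on $[0,L]$ with Dirichlet conditions. We measure the opacity by

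$$
\sigma=\sum_{n\ge1}\frac1{\lambda_n}. \tag{3}
$$

Throughout, $c$, $C$ and the constants in $O(\cdot)$ are positive and, unless stated otherwise, depend only on $\nu$ and $K$. **They do not depend on $V$ or $L$.** A barrier is called *opaque* if $\sigma\ge\sigma_0$, where $\sigma_0\ge1$ is a sufficiently large constant of this kind. For a wide rectangular barrier with $W=q_M^2>0$, $\sigma$ is close to the Büttiker–Landauer time $L/2q_M$ [11]. Lowering $W$ increases $\sigma$, so all barriers below a given height are opaque once $L$ is large.

Our main result is that, for every opaque barrier, $t_*$ is unique and agrees with

$$
t_{\rm LS}=\frac{\langle E\varphi\rangle-\langle E\rangle\langle\varphi\rangle}{\langle E^2\rangle-\langle E\rangle^2},
\qquad
\langle f\rangle=\frac{\int_0^1dk\,g\,|T|\,f}{\int_0^1dk\,g\,|T|}, \tag{4}
$$

up to an absolute error $O(\sigma^{-1/2})$ and a relative error $O(\sigma^{-1})$. The weight is the transmitted amplitude, not its square. Locating a peak by a least-squares fit of the phase is a familiar idea in time-delay estimation [12] and aberration theory [13]. What we add is a proof that it gives the global maximum uniformly over barriers, and the laws that follow from it.

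Section II estimates the filter effect and the standard phase time for a general barrier. Section III proves the main result and evaluates it for rectangular barriers. Section IV gives the sharp upper bound on $t_*$ and the criterion for linear growth. Section V treats rounded edges and Dirac particles, and section VI compares the formulas with published data. The last section contains our conclusions.

## II. THE FILTER EFFECT AND THE STANDARD PHASE TIME

For $\epsilon\ge0$, let $u_1$ and $u_2$ solve $u''=(W+\epsilon)u$ with

$$
u_1(0)=u_2(L)=1,\qquad u_1(L)=u_2(0)=0,
$$

and define

$$
\mu_1(\epsilon)=-u_1'(0),\quad \mu_2(\epsilon)=u_2'(L),\quad r(\epsilon)=u_2'(0)=-u_1'(L),\quad N_j(\epsilon)=\int_0^Lu_j^2\,dx . \tag{5}
$$

Inside the barrier the scattering state is $\psi(0)u_1+\psi(L)u_2$. The matching conditions $\psi'(0)+ik\psi(0)=2ik$ and $\psi'(L)=ik\psi(L)$ give

$$
|T|e^{i\varphi}=\frac{2ik\,r(\epsilon)}{D(\epsilon)},\qquad D(\epsilon)=z_1(\epsilon)z_2(\epsilon)+r^2(\epsilon),\qquad z_j(\epsilon)=k+i\mu_j(\epsilon). \tag{6}
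$$

From now on, $\mu_j,N_j,r,z_j,D$ written *without an argument* denote the values at $\epsilon=0$.

We recall some standard facts. The $u_j$ are non-negative and convex, hence monotone, with $u_1\le1-x/L$ and $u_2\le x/L$. In particular $0<r(\epsilon)\le1/L$. By the maximum principle, $u_j$, $N_j(\epsilon)$ and $r(\epsilon)$ decrease when $W+\epsilon$ increases. By the Dirichlet principle,

$$
\mu_j(\epsilon)=\min\int_0^L\left[u'^2+(W+\epsilon)u^2\right]dx \tag{7}
$$

over functions with the boundary values of $u_j$. Thus $\mu_j(\epsilon)$ increases with $W$, is concave in $\epsilon$, and is at least $\sqrt\epsilon$, by comparison with $W=0$. Green's identity gives

$$
\partial_\epsilon\mu_j(\epsilon)=N_j(\epsilon),\qquad \partial_\epsilon r(\epsilon)=-\int_0^L u_1u_2\,dx .
$$

Finally, $1/r(\epsilon)$ is the value at $L$ of the solution with $u(0)=0$, $u'(0)=1$. It is entire of order $1/2$, with simple zeros at $-\lambda_n$, so

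$$
r(\epsilon)=r\prod_{n\ge1}(1+\epsilon/\lambda_n)^{-1}. \tag{8}
$$

**• The filter effect**

Put $\omega_l=1/(\sigma\lambda_l)$, so that $\sum\omega_l=1$. Let $e_n$ be the coefficient of $y^n$ in $\prod_l(1+\omega_ly)$. If $\omega_1\le1/(2n)$, summing over $n$ distinct indices one at a time gives $n!\,e_n\ge2^{-n}$.

Otherwise we use the theorem of Ashbaugh and Benguria [14]: for a non-negative potential on a bounded interval, the Dirichlet eigenvalues satisfy $\lambda_l\le l^2\lambda_1$. It gives $e_n\ge\omega_1\cdots\omega_n\ge(2n)^{-n}/(n!)^2$.

For $y\ge0$ the product lies between $1+e_ny^n$ and $e^y$. Hence, for every $n$,

$$
e^{-\sigma\epsilon}\le\frac{r(\epsilon)}{r}\le\frac{C_n}{(1+\sigma\epsilon)^n}. \tag{9}
$$

Every barrier therefore selects an energy window of width $1/\sigma$.

**• Bounds on the boundary data**

Since $\lambda_n\ge(n\pi/L)^2$, we have $\sigma\le L^2/6$. Differentiating (8) at $\epsilon=0$ gives $\sigma r=\int u_1u_2\,dx$. Therefore

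$$
r^2\le\frac1{6\sigma},\qquad \sigma r\le\sqrt{N_1N_2}. \tag{10}
$$

Next take $\epsilon=0$ and $\chi=\min(x/\ell,1)$. The function $\chi u_1$ vanishes at both ends, and integration by parts gives

$$
\lambda_1\int\chi^2u_1^2\le\int\left[(\chi u_1)'^2+W\chi^2u_1^2\right]=\int\chi'^2u_1^2\le\frac1\ell .
$$

Thus $N_1\le\ell+1/(\lambda_1\ell)$, and we choose $\ell=\lambda_1^{-1/2}$. The same argument applies to $N_2$. Using also $u_j|_{\epsilon=0}=(1+\epsilon H^{-1})\,u_j|_{\epsilon}$, we obtain

$$
\frac{N_j}{(1+\epsilon/\lambda_1)^2}\le N_j(\epsilon)\le N_j\le\frac2{\sqrt{\lambda_1}}\le2\sqrt\sigma . \tag{11}
$$

From $1=2\left|\int u_ju_j'\,dx\right|$, the Schwarz inequality and (7),

$$
4\,\mu_j(\epsilon)N_j(\epsilon)\ge1 . \tag{12}
$$

**• The phase**

We introduce the time scale

$$
\tau=\tau_1+\tau_2,\qquad \tau_j=\frac{N_j+\mu_j/2}{1+\mu_j^2}. \tag{13}
$$

By (11), $\tau\le C\sqrt\sigma$. For $0\le\epsilon\le1$ we have

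$$
|z_j(\epsilon)|^2\ge\max(1,\mu_j^2)\ge\tfrac12|z_j|^2,\qquad |z_j(\epsilon)-z_j|\le(1+N_j)\epsilon .
$$

Hence $z_j/z_j(\epsilon)$ is bounded and equals $1+O(\sqrt\sigma\,\epsilon)$.

Write $D(\epsilon)=z_1(\epsilon)z_2(\epsilon)[1+\eta(\epsilon)]$. By (9) and (10), $|\eta(\epsilon)|\le1/6$ and

$$
|\eta(\epsilon)-\eta(0)|\le C\sigma\epsilon\,|\eta(0)|\le C\epsilon\,r\sqrt{\tau_1\tau_2}\le C\tau\epsilon/\sqrt\sigma .
$$

It follows that

$$
D/D(\epsilon)=1+O(\sqrt\sigma\,\epsilon). \tag{14}
$$

The angle $\alpha_j=\arg z_j(\epsilon)-\arg z_j$ lies in $[0,\pi/2]$, and

$$
\sin\alpha_j=\frac{\mu_j(\epsilon)-k\mu_j}{|z_j(\epsilon)|\,|z_j|}.
$$

The numerator is at most $(N_j+\mu_j)\epsilon$, so $\alpha_j\le C\tau_j\epsilon$. We now replace $\sin\alpha_j$ by $\alpha_j$, $|z_j(\epsilon)|$ by $|z_j|$, and $k$ by $1-\epsilon/2$. Each replacement costs $O(\tau_j\sqrt\sigma\,\epsilon^2)$.

Let $\theta(\epsilon)=\varphi(E_M)-\varphi(E)=\arg D(\epsilon)-\arg D$. Adding the two angles and the contribution of $\eta$, we find

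$$
\begin{gathered}
|\theta|\le C\tau\epsilon,\qquad |\theta-\theta_0|\le\frac{C\tau\epsilon\,(1+\sigma\epsilon)}{\sqrt\sigma},\\
\theta_0(\epsilon)=\sum_{j=1,2}\frac{\mu_j(\epsilon)-\mu_j+\epsilon\mu_j/2}{1+\mu_j^2}.
\end{gathered} \tag{15}
$$

Dividing by $\epsilon$ and letting $\epsilon\to0$ gives the standard phase time at the cutoff,

$$
t_{\rm SPM}=\left.\frac{d\varphi}{dE}\right|_{E_M}=\tau\left[1+O(\sigma^{-1/2})\right]. \tag{16}
$$

The derivative $d\varphi/dE$ can change by a finite factor across the window (9). This is why $t_{\rm SPM}$ need not locate the peak.

## III. DERIVING THE LEAST-SQUARES PHASE TIME FORMULA

**• Locating the global maximum**

Consider first a probability density $\rho$ on $y>0$ and a real phase $\theta$, with

$$
F(s)=\int dy\,\rho(y)\,e^{i[ys-\theta(y)]},\qquad \rho\le\frac{A}{(1+y)^6},\qquad |\theta|\le\delta y . \tag{17}
$$

In this step the constants depend only on $A$, and $\delta$ is sufficiently small. The first four moments of $\rho$ are bounded. Its variance is bounded below, because $\rho\le A$.

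Let $F_0$ be the integral with $\theta=0$, and let $\alpha=\arg F_0(s)$. Then

$$
1-|F_0(s)|=\int dy\,\rho\,[1-\cos(ys-\alpha)] .
$$

Choose $R=R(A)$ so that $[0,R]$ has probability at least $1/2$. For $s\neq0$ put $\Delta=\min(|s|,1)/[4A(R+4)]$. The points of $[0,R]$ at which $ys-\alpha$ is within $\Delta$ of a multiple of $2\pi$ form at most $R|s|/2\pi+2$ intervals, each of length at most $2\Delta/|s|$. Their probability is at most $1/4$. The remaining points give

$$
|F_0(s)|\le1-c\min(s^2,1).
$$

Since $|F-F_0|\le C\delta$ for all $s$, we have $|F(s)|<|F(0)|$ outside an interval $J=[-C\sqrt\delta,\,C\sqrt\delta\,]$.

Now let $y,y'$ be independent with density $\rho$, and put $Y=y-y'$ and $\Theta=\theta(y)-\theta(y')$. Then

$$
S(s)=|F(s)|^2=\langle\cos(Ys-\Theta)\rangle,\qquad S''(s)=-\langle Y^2\rangle+O(s^2+\delta^2).
$$

Thus $S''\le-c$ on $J$, and $S$ has exactly one global maximum $s_*$.

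The point $s_1=\langle Y\Theta\rangle/\langle Y^2\rangle$ is $O(\delta)$, so it lies in $J$. In $S'(s_1)=-\langle Y\sin(Ys_1-\Theta)\rangle$ the linear term of the sine cancels, leaving $S'(s_1)=O(\delta^3)$. Consequently,

$$
s_*=\frac{{\rm Cov}(y,\theta)}{{\rm Var}(y)}+O(\delta^3). \tag{18}
$$

**• The formula for an arbitrary barrier**

Put $y=\sigma\epsilon$ and $s=t/\sigma$. By (1) and (6), $|\Phi_T(L,t)|$ is proportional to $|F(s)|$, with the unnormalized weight

$$
\rho=\rho_0\,h(\epsilon)\left|\frac{D}{D(\epsilon)}\right|\mathbf 1_{y<\sigma},\qquad \rho_0=y^\nu\,\frac{r(\epsilon)}{r}.
$$

Equations (2), (9) and (14) give, for all $y>0$ and all $n$,

$$
y^\nu e^{-y}\le\rho_0\le C_n(1+y)^{-n},\qquad |\rho-\rho_0|\le C\,y\,\rho_0/\sqrt\sigma . \tag{19}
$$

For large $\sigma_0$, both weights have total mass between $c$ and $C$. After normalization they obey the bound in (17), with $A$ independent of the barrier. By (15) we may take $\delta=C\tau/\sigma$, which is $O(\sigma^{-1/2})$. Hence (18) applies.

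*For every opaque barrier the exit density has a single global maximum, and*

$$
\boxed{\;|t_*-t_{\rm LS}|\le C\,\frac{\tau^3}{\sigma^2}\le\frac{C'}{\sqrt\sigma}\;} \tag{20}
$$

To display the dependence on the barrier, we introduce the least-squares slope for the weight $\epsilon^\nu r(\epsilon)$ on $(0,\infty)$,

$$
\beta[f]=\frac{\iint d\epsilon\,d\epsilon'\,(\epsilon\epsilon')^\nu\,r(\epsilon)r(\epsilon')\,(\epsilon-\epsilon')\,[f(\epsilon)-f(\epsilon')]}{\iint d\epsilon\,d\epsilon'\,(\epsilon\epsilon')^\nu\,r(\epsilon)r(\epsilon')\,(\epsilon-\epsilon')^2},\qquad b_j=\beta[\mu_j(\epsilon)]. \tag{21}
$$

The functional $\beta$ is linear, and it is non-negative on non-decreasing functions. Also $\beta[\epsilon]=1$ and, by (19), $\beta[\epsilon^2]\le C/\sigma$.

By (11), the derivative of $\mu_j(\epsilon)$ is positive and lies between $N_j(1-2\epsilon/\lambda_1)$ and $N_j$. It is at least $N_j/4$ for $\epsilon\le1/\sigma$. By (19), the square $\epsilon,\epsilon'\le1/\sigma$ carries at least a fixed fraction of the denominator in (21). Therefore

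$$
cN_j\le b_j\le N_j,\qquad b_j\ge N_j\left(1-\frac{C}{\lambda_1\sigma}\right). \tag{22}
$$

In (18), replace first $\theta$ by $\theta_0$ and then $\rho$ by $\rho_0$. By (15), (19) and $0\le\theta_0\le\tau\epsilon$, the covariance changes by $O(\delta/\sqrt\sigma)$ and the variance by $O(1/\sqrt\sigma)$. So $t_*=\beta[\theta_0]+O(\tau/\sqrt\sigma)$. Since $\beta[\theta_0]\ge c\tau$ by (22), we arrive at

$$
\boxed{\;t_*=\left[1+O(\sigma^{-1/2})\right]\sum_{j=1,2}\frac{b_j+\mu_j/2}{1+\mu_j^2}\;} \tag{23}
$$

In particular,

$$
c\,\tau\le t_*\le C\tau , \tag{24}
$$

and the relative error in (20) is $O(1/\sigma)$. By (16), the standard phase time always has the right order of magnitude. By (22), it is asymptotically exact whenever $\lambda_1\sigma\to\infty$.

We now specialize to the rectangular barrier $W=q_M^2$. With $a=q_ML$ and $\xi=L\sqrt{q_M^2+\epsilon}$,

$$
r(\epsilon)=\frac{\xi}{L\sinh\xi},\qquad \mu_j(\epsilon)=\frac{\xi\coth\xi}{L},\qquad \sigma=L^2\,\frac{a\coth a-1}{2a^2}.
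$$

The two slopes $b_j$ have a common value $b$. We shall use the integrals

$$
I_n=\int_a^\infty\frac{\xi^n\,d\xi}{\sinh\xi},\qquad \int_a^\infty\frac{\xi^{n+1}\coth\xi}{\sinh\xi}\,d\xi=\frac{a^{n+1}}{\sinh a}+(n+1)I_n , \tag{25}
$$

where the second relation follows by integration by parts.

**• The case of fixed $q_M>0$**

As $L\to\infty$ we have $\lambda_1\sigma\to\infty$, $\mu_j\to q_M$ and $N_j\to1/(2q_M)$. Equations (22) and (23) give $t_*\to1/q_M$, which is Hartman's value.

**• The case $q_M=0$**

Here $\sigma=L^2/6$ and $\tau=O(L)$, so the error in (20) is $O(1/L)$. Moreover,

$$
D(\epsilon)=1-2\epsilon+2ik\mu_1(\epsilon),\qquad |D(\epsilon)|^2=1+4k^2r^2(\epsilon).
$$

The estimates of the weight and phase therefore improve to

$$
\rho=\rho_0\left[1+O\!\left(\frac{1+y}{L^2}\right)\right],\qquad \arg D(\epsilon)=2\mu_1(\epsilon)+O\!\left(\frac{(1+\xi)^3}{L^3}\right).
$$

The second estimate is Taylor's formula for $\epsilon\le1/4$. For $\epsilon>1/4$ it is trivial, since then $\xi>L/2$. Inserting both in (18) gives $t_*=2b+O(1/L)$.

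The weight in (21) is proportional to $\xi^{2\nu+2}d\xi/\sinh\xi$. By (25),

$$
{\rm Cov}(\xi^2,\xi\coth\xi)=(2\nu+5)\langle\xi^2\rangle-(2\nu+3)\langle\xi^2\rangle=2\langle\xi^2\rangle .
$$

Hence $b=2L\langle\xi^2\rangle/{\rm Var}(\xi^2)$, and

$$
\boxed{\;t_*=\frac{L}{\gamma_\nu}+O\!\left(\frac1L\right),\qquad \gamma_\nu=\frac14\left(\frac{I_{2\nu+6}}{I_{2\nu+4}}-\frac{I_{2\nu+4}}{I_{2\nu+2}}\right)_{a=0}\;} \tag{26}
$$

At $a=0$, expanding $1/\sinh\xi$ in exponentials gives $I_n=2\,\Gamma(n+1)(1-2^{-n-1})\zeta(n+1)$. For a sharp cutoff the transit velocity $L/t_*$ thus tends to $\gamma_0\sqrt{E_M/2m}$, with

$$
\gamma_0=\frac{1905}{248}\,\frac{\zeta(7)}{\zeta(5)}-\frac{93}{28}\,\frac{\zeta(5)}{\zeta(3)}\approx4.60459 . \tag{27}
$$

Keeping only the first exponential gives $I_n\approx2\,n!$ and $\gamma_0\approx(30-12)/4=9/2$, the value of [8]. That approximation does not improve as $L$ grows, because the transmitted components always have $\xi$ of order one.

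**• The general rectangular case**

For $\nu=0$ and any $q_M\ge0$, the weight is $\xi^2d\xi/\sinh\xi$ on $\xi>a$. Equations (23) and (25) give

$$
\begin{gathered}
t_*=\frac{2b+q_M\coth a}{1+q_M^2\coth^2a}\left[1+O(\sigma^{-1/2})\right],\\
b=L\;\frac{2I_2I_4-a^3(I_4-a^2I_2)/\sinh a}{I_2I_6-I_4^2}.
\end{gathered} \tag{28}
$$

This formula is asymptotically exact throughout the crossover between the two previous cases.

## IV. VARYING THE SHAPE OF THE BARRIER

**• The slowest barrier**

Let $E_M\le V\le\widetilde V$ on $[0,L]$, with $\widetilde V$ opaque. Then $\lambda_n\le\widetilde\lambda_n$, so $\sigma\ge\widetilde\sigma$ and $V$ is opaque too. By section II, $\widetilde\mu_j\ge\mu_j$ and $\widetilde N_j(\epsilon)\le N_j(\epsilon)$. The second inequality gives $\widetilde b_j\le\widetilde\beta[\mu_j(\epsilon)]$.

To compare $\widetilde\beta$ with $\beta$ we use a two-variable case of the classical correlation inequalities [15], and include its short proof. By (8), the ratio $G(\epsilon)=\widetilde r(\epsilon)/r(\epsilon)\le1$ is non-decreasing. Give the pairs $\epsilon<\epsilon'$ the probability density proportional to the integrand in the denominator of (21), and put

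$$
X=\frac{\mu_j(\epsilon')-\mu_j(\epsilon)}{\epsilon'-\epsilon},\qquad Z=G(\epsilon)\,G(\epsilon').
$$

Then $b_j=\langle X\rangle$ and $\widetilde\beta[\mu_j(\epsilon)]=\langle XZ\rangle/\langle Z\rangle$. By concavity, $X$ is non-increasing in each variable, while $Z$ is non-decreasing in each. Chebyshev's inequality for oppositely monotone functions, applied at fixed $\epsilon$, gives

$$
\langle XZ\,|\,\epsilon\rangle\le\langle X|\epsilon\rangle\,\langle Z|\epsilon\rangle .
$$

For $\epsilon_1<\epsilon_2$, the ratio of the two conditional densities of $\epsilon'$ is proportional to $(\epsilon'-\epsilon_2)_+^2/(\epsilon'-\epsilon_1)^2$, which is non-decreasing for $\epsilon'>\epsilon_1$. So $\epsilon'$ increases stochastically with $\epsilon$. It follows that $\langle X|\epsilon\rangle$ is non-increasing and $\langle Z|\epsilon\rangle$ is non-decreasing. A second use of Chebyshev's inequality gives $\langle XZ\rangle\le\langle X\rangle\langle Z\rangle$. Therefore

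$$
\widetilde b_j\le b_j . \tag{29}
$$

It remains to control how $P(b,\mu)=(b+\mu/2)/(1+\mu^2)$ depends on $\mu$. By (11) and (12),

$$
1\le4\mu_jN_j(\epsilon)+4\epsilon N_j^2 .
$$

We integrate in $\epsilon$, apply $\beta$, and use (11) and (22). This gives

$$
1-4\mu_jb_j\le CN_j^2/\sigma\le Cb_j/\sqrt\sigma .
$$

For $\mu\ge\mu_j$ we then have

$$
\frac{\partial P}{\partial\mu}(b_j,\mu)=\frac{1-\mu^2-4\mu b_j}{2(1+\mu^2)^2}\le\frac{C}{\sqrt\sigma}\,\frac{P(b_j,\mu_j)}{1+\mu^2}.
$$

Integrating from $\mu_j$ to $\widetilde\mu_j$, and using (23) and (29), we obtain

$$
\widetilde t_*\le\left(1+C\,\widetilde\sigma^{-1/2}\right)t_* . \tag{30}
$$

*To leading order in the opacity, raising the potential anywhere cannot delay the peak.*

If $\widetilde t_*>t_*$, then $t_*\le C\sqrt{\widetilde\sigma}$ by (24). So (30) always implies $\widetilde t_*\le t_*+C$. We now take the lower barrier to be $V=E_M$ and use (26). *Every opaque barrier of width $L$ satisfies*

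$$
\boxed{\;t_*\le\frac{L}{\gamma_\nu}+C\;} \tag{31}
$$

By (26), the coefficient of $L$ is the best possible.

**• When the phase time is proportional to the width**

Suppose that $\int_0^\ell(1+x)W\,dx\le Q$ for some $1\le\ell\le L$. Take $\epsilon=0$ and $0\le x<\ell$. We apply (7) on $[x,L]$, with a trial function that falls linearly to zero at $\ell$ and then stays zero. This gives

$$
-\frac{u_1'(x)}{u_1(x)}\le\frac1{\ell-x}+\int_x^\ell W .
$$

At $x=0$ we get $\mu_1\le1+Q$. Integrating over $[0,\ell/2]$ we get $u_1(\ell/2)\ge e^{-Q}/2$, and so $N_1\ge\ell e^{-2Q}/8$. By (24),

$$
t_*\ge c\,\frac{e^{-2Q}}{1+(1+Q)^2}\;\ell . \tag{32}
$$

The same bound holds with the two ends exchanged.

Conversely, suppose that $t_*/L$ stays above a positive constant as $L\to\infty$. By (13) and (24), there is a $\kappa>0$ such that, for each large $L$, one of the two ends satisfies $N_j\ge2\kappa L(1+\mu_j^2)$. Say it is $j=1$.

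Since $N_1\le L$, we have $1+\mu_1^2\le1/(2\kappa)$. Since $N_1\le\kappa L+L\,u_1^2(\kappa L)$, we have $u_1\ge\sqrt\kappa$ on $[0,\kappa L]$. Using $Wu_1=u_1''$,

$$
\sqrt\kappa\int_0^{\kappa L}(1+x)W\,dx\le\int_0^L(1+x)\,u_1''\,dx=1+\mu_1-(1+L)\,r\le1+\frac1{\sqrt{2\kappa}} .
$$

Together with (31) and (32), this proves the following criterion. *For a family of opaque barriers with $L\to\infty$, the ratio $t_*/L$ stays between two positive constants if and only if, for some fixed $0<\kappa\le1$, the quantity*

$$
\boxed{\;\min\left\{\int_0^{\kappa L}(1+x)\,W(x)\,dx,\ \int_0^{\kappa L}(1+x)\,W(L-x)\,dx\right\}\;} \tag{33}
$$

*remains bounded.*

**• Intermediate growth**

Let $W=(x/L)^p$ with $p>0$, and put $\ell=L^{p/(p+2)}$, so that $W(\ell)=\ell^{-2}$. For large $L$, the bound (32) applies with $Q=3/2$.

In the other direction, $W\ge\ell^{-2}$ for $x\ge\ell$, and $\int_0^\ell u^2\le\ell^2\int_0^\ell u'^2$ whenever $u(0)=0$. Hence $\lambda_1\ge\ell^{-2}$, and (11) gives $\tau\le C\ell$. Therefore

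$$
c\,L^{p/(p+2)}\le t_*\le C\,L^{p/(p+2)} . \tag{34}
$$

Every exponent between saturation and linear growth occurs. A trapezoidal barrier whose lower corner is at the cutoff energy gives $L^{1/3}$.

## V. ROUNDED EDGES AND DIRAC PARTICLES

**• Rounded edges**

Attach two fixed, bounded, non-negative potential profiles on $[-d,0]$ and $[L,L+d]$. They may lie below $E_M$, and the constants may now depend on them. We refer the incident wave to $x=-d$ and observe the peak at $x=L+d$.

On side $j$, take the outgoing solution that equals 1 at the outer end. Let $f_j(k)$ and $f_j'(k)$ be its value and outward derivative at the junction with $[0,L]$. The matching conditions become

$$
\psi'(0)+\frac{f_1'}{f_1}\,\psi(0)=\frac{2ik}{f_1},\qquad \psi'(L)=\frac{f_2'}{f_2}\,\psi(L).
$$

The exit amplitude $\psi(L)/f_2$ has the form (6), with

$$
z_j(\epsilon)=-i\,\frac{f_j'}{f_j}+i\mu_j(\epsilon),\qquad D(\epsilon)=f_1f_2\left[z_1(\epsilon)z_2(\epsilon)+r^2(\epsilon)\right].
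$$

For $k>0$, current conservation gives $f_j\ne0$ and ${\rm Re}\,z_j(\epsilon)=k/|f_j|^2$. At $k=0$, convexity gives $f_j\ge1$ and $f_j'\le0$. Thus $\log f_j$ and $f_j'/f_j$ are smooth on $0\le k\le1$, and they differ by $O(\epsilon)$ from their values at $k=1$.

For small $k$ we have ${\rm Im}\,z_j(\epsilon)\ge\mu_j(\epsilon)/2\ge1/4$. For the other $k$ we have ${\rm Re}\,z_j(\epsilon)\ge c$ and $|z_j(\epsilon)|\ge\mu_j-C$. In both cases,

$$
|z_j(\epsilon)|\ge c\,(1+\mu_j),\qquad z_j(\epsilon)-z_j=i\,[\mu_j(\epsilon)-\mu_j]+O(\epsilon).
$$

As in section II, $\eta=O(1/\sigma)$ varies by $O(\epsilon)$, and (14) holds. Since $z_j(\epsilon)$ stays in the right half-plane, the change in its argument is the principal value of $\arg(1+w)$, where $w=z_j(\epsilon)/z_j-1$. This is $O(|w|)$, and it equals ${\rm Im}\,w+O(|w|^2)$. Hence

$$
|\theta|\le C\sqrt\sigma\,\epsilon,\qquad \theta=\sum_j[\mu_j(\epsilon)-\mu_j]\,{\rm Re}\frac1{z_j}+O(\epsilon+\sigma\epsilon^2).
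$$

Equations (18) and (19) now apply with $\delta=C/\sqrt\sigma$. The global maximum is again unique, and

$$
t_*=t_{\rm LS}+O(\sigma^{-1/2})=\sum_jb_j\,{\rm Re}\frac1{z_j}+O(1). \tag{35}
$$

For a flat top at the cutoff energy, $b_j=L/(2\gamma_\nu)$ and $\mu_j=1/L$, so

$$
t_*=\frac{L}{2\gamma_\nu}\left(\frac1{|f_1'|^2}+\frac1{|f_2'|^2}\right)_{k=1}+O(1). \tag{36}
$$

The linear law therefore does not depend on a discontinuity of the potential. Each edge only contributes a computable factor.

**• Dirac particles**

Here we use natural units and keep the mass $m$. As in [9], the barrier is rectangular with height $V_0>0$, and $\max(m,V_0)\le E\le E_M=V_0+m$. We assume (2) with $\epsilon=E_M-E$, and the constants may depend on $m$ and $V_0$.

Put $k^2=E^2-m^2$, $q^2=m^2-(E-V_0)^2$ and $\Lambda=k^2-EV_0$. The transmitted spinor has components proportional to $1$ and $k/(E+m)$, and its amplitude [9] is

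$$
Te^{ikL}=\frac{ikq/\sinh qL}{\Lambda+ikq\coth qL}.
$$

The squared modulus of the denominator is $m^2V_0^2+k^2q^2/\sinh^2qL=m^2V_0^2+O(L^{-2})$. At the cutoff, $\Lambda=mV_0$.

With $y=2m\epsilon L^2$ we have $(qL)^2=y-y^2/(2mL)^2\ge y/2$. Using $k\,dk=E\,dE$, the weight of either component is proportional to

$$
\frac{y^{\nu+1/2}}{\sinh\sqrt y}+O\!\left(\frac{1}{L^2(1+y)^6}\right).
$$

The argument of the denominator is

$$
\frac{k_M}{mV_0L}\,\sqrt y\,\coth\sqrt y+O\!\left(\frac{(1+y)^2}{L^3}\right),
$$

and it differs from its value at $y=0$ by $O(y/L)$. Both phase estimates follow from Taylor's formula for small $\epsilon$. They are trivial for the other $\epsilon$, where $y\ge cL^2$.

Thus (18) applies to each component, with $s=t/(2mL^2)$ and $\delta=C/L$. By the computation leading to (26), the least-squares slope of $\sqrt y\coth\sqrt y$ is $1/(2\gamma_\nu)$. Both component densities are strictly concave on a common interval $J$, and smaller outside $J$ than at $s=0$. Their sum therefore has a single global maximum, which lies between the two separate maxima. Since $k_M^2=V_0(V_0+2m)$,

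$$
\boxed{\;t_*=\frac{L}{\gamma_\nu}\sqrt{1+\frac{2m}{V_0}}+O\!\left(\frac1L\right)\;} \tag{37}
$$

For a sharp cutoff, the limiting transit velocity exceeds that of light exactly when $V_0>2m/(\gamma_0^2-1)\approx0.0990\,m$. The coefficient $9/2$ of [9,10] would give $0.1039\,m$.

## VI. COMPARISON WITH PUBLISHED NUMERICAL DATA

We have run no simulations. The table compares the leading terms of (26) and (37), for $\nu=0$, with the numerical peak times in Table 1 of [8] and Table 1 of [9]. In the Dirac rows, $V_0=(\sqrt2-1)m$, and lengths and times are in units of $1/m$.

| $L$ | 100 | 200 | 300 | 400 | 500 |
|---|---|---|---|---|---|
| Schrödinger, numerical [8] | 21.41 | 43.28 | 65.05 | 86.79 | 108.53 |
| Eq. (26) | 21.72 | 43.43 | 65.15 | 86.87 | 108.59 |
| Coefficient $9/2$ | 22.22 | 44.44 | 66.67 | 88.89 | 111.11 |
| Dirac, numerical [9] | 51.25 | 104.3 | 156.9 | 209.4 | 261.9 |
| Eq. (37) | 52.43 | 104.9 | 157.3 | 209.7 | 262.2 |
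| Coefficient $9/2$ | 53.65 | 107.3 | 160.9 | 214.6 | 268.2 |

The error of the earlier formulas grows with $L$. The error of (26) and (37) falls like $1/L$, in agreement with the proved bounds.

As a further check, [8] lists the velocities $4.6150$ at $L=250$ and $4.6072$ at $L=500$. Eliminating a correction proportional to $L^{-2}$ gives $(4\times4.6072-4.6150)/3=4.6046$, which agrees with (27) to all the digits available.

## VII. CONCLUSIONS

For every opaque barrier $V\ge E_M$, the transmitted peak leaves at the time given by the least-squares formula (4), with an error controlled by the single number $\sigma$. For rectangular barriers this gives the exact coefficient of the linear law found by De Leo and Leonardi, in both the Schrödinger and Dirac theories. In the Schrödinger case, that coefficient also gives the sharp bound (31) over all shapes of a given width. Linear growth occurs precisely under condition (33), and other shapes produce every smaller positive power of $L$.

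The results assume a non-negative spectrum with a power-law cutoff. They do not cover components above the barrier or classically allowed wells inside it, and we have not computed the constants in the error terms. The ratio $L/t_*$ compares the maxima of two very different packets and is not a signal velocity [5]. Indeed, for the Schrödinger equation a non-negative barrier never increases the probability of arrival before a given time [16].
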